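\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dd}{\mathrm{d}}
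\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the FLLN for an SIR model on random graphs]{A short proof of the law of large numbers for the heterogeneous SIR model with infection-age dependent infectivity on large random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pang, Pardoux and Velleret obtained a measure-valued functional law of large numbers for a non-Markovian SIR epidemic on a weighted inhomogeneous random graph. We give a short proof. Each individual is recorded by its characteristic, its infection time and its recovery time, and the three compartments are images of the empirical measure of these triples. Their convergence follows from one coupling inequality, a variance bound and the continuous mapping theorem, with no tightness argument on path space. An example shows that the continuity hypothesis on the law of the infection duration has to be strengthened. Our argument covers every case in which the original statement is true.
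\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large population limit of a stochastic SIR epidemic with three sources of heterogeneity. Individuals carry a characteristic such as age or location, they meet along the edges of a weighted random graph, and their infectivity is a random function of their age of infection.

For Markovian epidemics on graphs of bounded mean degree, a functional law of large numbers (FLLN) was proved in \cite{DDMT,JLW}. When the degrees diverge, the limit is an equation on a graphon; see \cite{KHT} for density-dependent Markov processes and \cite{DFG} for an SIS model with general characteristics. A Markovian SIR model with covariates is treated by tightness and uniqueness in the recent work \cite{DIKR}. Infection-age dependent infectivity, without a random graph, is studied in \cite{FPP,DFS}. Pang, Pardoux and Velleret \cite[Theorem~3.1]{PPV} combined all these features, with characteristics in an arbitrary Polish space, kernels that are only almost everywhere continuous, and initial conditions that need not be i.i.d. We know of no other proof of their theorem.

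The proof in \cite{PPV} splits the error in the force of infection into seven terms. Two of them require a convergence result for discontinuous kernels, proved there in five steps. The three compartments are then treated one after another, using a tightness criterion for measure-valued processes, a probabilistic version of Dini's theorem and an auxiliary monotone process. Three observations remove most of this work.

First, if initially infected individuals are given negative infection times, one formula describes the mean infectivity of every individual. The limiting system becomes a single fixed point equation, which is solved by the same coupling inequality that later controls the stochastic model. The error in the force of infection has three terms.

Second, the convergence result for kernels \cite[Proposition~5.9]{PPV} can be replaced by the continuous mapping theorem, applied once in each variable.

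Third, the whole epidemic is encoded by the empirical measure of the triples (characteristic, infection time, recovery time), which does not depend on time. The map from this measure to the trajectories of the three compartments is continuous at the limit. One weak convergence thus gives all three functional limits.

Several ingredients are borrowed. The comparison with independent individuals through common Poisson measures, and the associated fixed point equation, come from \cite{FPP}, which builds on \cite{Sz,Ch}. The same coupling is used for Hawkes processes on random graphs in \cite{AN}. We keep from \cite{PPV} the intermediate model and the second moment bounds on row and column sums of the weights. Negative infection times appear in both \cite{PPV} and \cite{DFS}, and the latter also derives the age structure from a time-independent empirical measure.

The statement of \cite[Theorem~3.1]{PPV} needs one correction. Its Assumption~6 requires the law of the infection duration to be continuous only at the \emph{initial} infection ages. Example~\ref{exa} satisfies all the hypotheses of that theorem, yet its infected process has no limit. We prove well-posedness and the convergence of the susceptible process under the original hypotheses. For the other two compartments, we require of the duration law the same almost everywhere continuity that \cite{PPV} requires of the mean infectivity. No valid case is lost: Proposition~\ref{prop:iff} shows that our proof applies whenever the conclusion holds.

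\subsection{Organization of the paper}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:FLLN} states the theorem. Section~\ref{sec:limit} solves the limiting equations, and Section~\ref{sec:proof} proves the convergence. Section~\ref{sec:conc} discusses the continuity hypothesis. Two standard lemmas are proved in Appendix~\ref{app}. No result of \cite{PPV} is used.

\subsection{Notation}
For a Polish space $E$, let $C_b(E)$ be the set of bounded continuous functions and $\cM(E)$ the set of finite measures. We write $\langle\nu,h\rangle=\int h\,\dd\nu$, and $\Rightarrow$ for weak convergence. The latter is metrized by the bounded Lipschitz distance
\[
\dBL(\nu,\nu')=\sup\big\{|\langle\nu-\nu',h\rangle| : \|h\|_\infty\le1,\ \mathrm{Lip}(h)\le 1\big\}.
\]
We use two classical facts. To prove $\nu_N\Rightarrow\nu$, it suffices to test against
\begin{enumerate}[(W1)]
\item a suitable countable subset of $C_b(E)$ \cite[Section~II.6]{Pa};
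\item the products $h\otimes g$ with $h\in C_b(E_1)$ and $g\in C_b(E_2)$, when $E=E_1\times E_2$ \cite[Proposition~3.4.6]{EK}.
\end{enumerate}
The Skorokhod space is denoted by $\DD(\RR_+,\cM(E))$. A standard Poisson measure $Q$ is a Poisson random measure on $\RR_+^2$ with Lebesgue intensity. For a locally bounded function $f\ge0$ on $\RR_+$, we set
\[
\theta(Q,f)=\inf\{s>0 : Q\text{ has an atom }(s,u)\text{ with }u\le f(s)\}\in(0,\infty].
\]
If $f$ is deterministic, then $\PP(\theta(Q,f)>t)=\exp(-\int_0^tf(s)\,\dd s)$.

\section{Model description}\label{sec:model}

The population is $\{1,\dots,N\}$, and we omit the superscript $N$ from individual quantities. Individual $i$ has a characteristic $X_i$ in a Polish space $\XX$. At time $0$ the population is divided into the sets $\cS_0,\cI_0,\cR_0$ of susceptible, infected and recovered individuals, and each $j\in\cI_0$ has an infection age $A_j\ge0$. These data generate a $\sigma$-field $\cF_0^N$. We write $\PP_0^N$ and $\EE_0^N$ for conditioning on it, and we put $J=\cS_0\cup\cI_0$.

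\subsection{Infection-age dependent infectivity}
Each $i\in J$ has a random c\`adl\`ag infectivity function $\lambda_i:\RR_+\to\RR_+$, not identically zero. Its infection duration is $\eta_i=\sup\{a:\lambda_i(a)>0\}$, and $\eta_j>A_j$ for $j\in\cI_0$.

\begin{hyp}\label{h1}
There are a constant $\lambda^*>0$ and measurable functions $\bar\lambda(x,a)$ and $F_x(a)=1-F_x^c(a)$ on $\XX\times\RR_+$ such that each $F_x$ is a distribution function, $\lambda_i\le\lambda^*$, and $0\le\bar\lambda(x,a)\le\lambda^*F_x^c(a)$. For $t\ge0$, $i\in\cS_0$ and $j\in\cI_0$, we have $F^c_{X_j}(A_j)>0$ and
\begin{align*}
\EE_0^N[\lambda_i(t)]&=\bar\lambda(X_i,t), & \PP_0^N(\eta_i>t)&=F^c_{X_i}(t),\\
\EE_0^N[\lambda_j(A_j+t)]&=\frac{\bar\lambda(X_j,A_j+t)}{F^c_{X_j}(A_j)}, & \PP_0^N(\eta_j>A_j+t)&=\frac{F^c_{X_j}(A_j+t)}{F^c_{X_j}(A_j)}.
\end{align*}
\end{hyp}

For $a\in[-\infty,0)$ we set $\lambda_i(a)=\bar\lambda(x,a)=0$ and $F^c_x(a)=1$.

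\subsection{The connectivity graph}
Given $\cF_0^N$, each pair $\{i,j\}$ belongs to the edge set $\mathcal E^N$ independently with probability $\kappa^N(X_i,X_j)$. An edge carries two weights $\omega_{ij},\omega_{ji}\ge0$, which may be dependent. Given $\cF_0^N$ and $\mathcal E^N$, the weight $\omega_{ij}$ of an edge has mean $\gamma^N(X_i,X_j)$ and variance $\upsilon^N(i,j)$. Here $\kappa^N$ and $\gamma^N$ are deterministic measurable functions. All other weights are zero. Loops do not affect the dynamics, so we take $\omega_{ii}=0$. Each individual also has a standard Poisson measure $Q_i$, independent of $\cF_0^N$.

\begin{hyp}\label{h2}
Given $\cF_0^N$, the pairs $(\omega_{ij},\omega_{ji})$ with $i<j$, the functions $\lambda_i$ and the measures $Q_i$ are mutually independent. The kernels $\bar\omega^N=N\kappa^N\gamma^N$ are bounded by a constant $\omega^*>0$ and converge uniformly to a kernel $\bar\omega$. The quantities
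\[
\bar\gamma^N=\frac1{N^2}\sum_{i,j}\gamma^N(X_i,X_j),\qquad
\Upsilon^N=\frac1N\sum_{i,j}\EE_0^N\big[\upsilon^N(i,j);\,\{i,j\}\in\mathcal E^N\big]
\]
tend to $0$ in probability.
\end{hyp}

Since $\kappa^N(\gamma^N)^2\le\omega^*\gamma^N/N$, we have
\begin{equation}\label{eq:mom}
\EE_0^N[\omega_{ij}]=\frac{\bar\omega^N(X_i,X_j)}N\quad(i\ne j),\qquad
\sigma_N^2:=\frac1N\sum_{i,j}\EE_0^N[\omega_{ij}^2]\le\Upsilon^N+\omega^*\bar\gamma^N .
\end{equation}
We write $K=\lambda^*\omega^*$ throughout.

\subsection{Epidemic dynamics}
Set $\tau_j=-A_j$ for $j\in\cI_0$. For $i\in\cS_0$, the force of infection and the infection time are defined, one infection after another, by
\begin{equation}\label{eq:dyn}
\fF_i(t)=\sum_{j\in J}\omega_{ij}\,\lambda_j(t-\tau_j),\qquad \tau_i=\theta\big(Q_i,\fF_i(\cdot\,-)\big).
\end{equation}
Individual $i\in J$ recovers at time $\rho_i=\tau_i+\eta_i$. The state of the epidemic at time $t\ge0$ is
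\begin{gather*}
\bar\mu_t^{S,N}=\frac1N\sum_{i\in J}\one_{\{t<\tau_i\}}\delta_{X_i},\qquad
\bar\mu_t^{I,N}=\frac1N\sum_{i\in J}\one_{\{\tau_i\le t<\rho_i\}}\delta_{(X_i,\,t-\tau_i)},\\
\bar\mu_t^{R,N}=\frac1N\sum_{i\in\cR_0}\delta_{X_i}+\frac1N\sum_{i\in J}\one_{\{\rho_i\le t\}}\delta_{X_i}.
\end{gather*}

\begin{hyp}\label{h3}
The measures $\bar\mu_0^{S,N}$, $\bar\mu_0^{I,N}$, $\bar\mu_0^{R,N}$ converge weakly in probability to deterministic measures $\bar\mu_0^S$, $\bar\mu_0^I$, $\bar\mu_0^R$.
\end{hyp}

Let $\bar\mu_X=\bar\mu_0^S+\bar\mu_0^I(\cdot\times\RR_+)+\bar\mu_0^R$, a probability measure on $\XX$.

\begin{hyp}\label{h4}
The kernel $\bar\omega$ is $\bar\mu_X^{\otimes2}$-a.e.\ continuous, and $\bar\lambda$ is $(\bar\mu_X\otimes\Leb)$-a.e.\ continuous. Moreover $\bar\mu_0^I\ll\bar\mu_X\otimes\Leb$, and $(x,a)\mapsto F^c_x(a)$ is continuous and positive at $\bar\mu_0^I$-a.e.\ point.
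\end{hyp}

\begin{rem}
These are Assumptions 1--8 of \cite{PPV}, regrouped. We have written out three conventions that are tacit there. The $\lambda_i$ are conditionally independent, as the variance computations of \cite{PPV} require. The mean infectivity $\bar\lambda$ vanishes where $F^c$ does, that is, at ages by which recovery is certain. Finally, $F^c>0$ holds $\bar\mu_0^I$-a.e., since the limiting equations divide by it.
\end{rem}

\section{Functional law of large numbers}\label{sec:FLLN}

The limiting system is
\begin{align}
\bar\mu_t^S(\dd x)&=\bar\mu_0^S(\dd x)-\int_0^t\fF(s,x)\,\bar\mu_s^S(\dd x)\,\dd s,\label{eq:S}\\
\fF(t,x)&=\int_{\XX\times\RR_+}\bar\omega(x,x')\frac{\bar\lambda(x',a+t)}{F^c_{x'}(a)}\,\bar\mu_0^I(\dd x',\dd a)\notag\\
&\quad+\int_0^t\!\int_\XX\bar\omega(x,x')\,\bar\lambda(x',t-s)\,\fF(s,x')\,\bar\mu_s^S(\dd x')\,\dd s.\label{eq:F}
\end{align}
A solution is a pair $(\bar\mu^S,\fF)$, where $\bar\mu^S$ is a c\`adl\`ag path of measures of mass at most $1$, and $\fF\ge0$ is measurable and bounded on $[0,T]\times\XX$ for every $T$. Given a solution, define for $\psi\in C_b(\XX\times\RR_+)$ and $\varphi\in C_b(\XX)$
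\begin{align}
\langle\bar\mu_t^I,\psi\rangle&=\int_{\XX\times\RR_+}\psi(x,a+t)\frac{F_x^c(a+t)}{F^c_x(a)}\,\bar\mu_0^I(\dd x,\dd a)\notag\\
&\quad+\int_0^t\!\int_\XX\psi(x,t-s)F^c_x(t-s)\,\fF(s,x)\,\bar\mu_s^S(\dd x)\,\dd s,\label{eq:I}\\
\langle\bar\mu_t^R,\varphi\rangle&=\langle\bar\mu_0^R,\varphi\rangle+\int_{\XX\times\RR_+}\varphi(x)\Big(1-\frac{F_x^c(a+t)}{F^c_x(a)}\Big)\bar\mu_0^I(\dd x,\dd a)\notag\\
&\quad+\int_0^t\!\int_\XX\varphi(x)F_x(t-s)\,\fF(s,x)\,\bar\mu_s^S(\dd x)\,\dd s.\label{eq:R}
\end{align}

\begin{theo}\label{thm}
Let Assumptions~\ref{h1}--\ref{h4} hold.
\begin{enumerate}[(i)]
\item The system \eqref{eq:S}--\eqref{eq:F} has exactly one solution. It satisfies $\fF\le K$, and $t\mapsto\fF(t,\cdot)$ is continuous for the supremum norm.
\item As $N\to\infty$, $\bar\mu^{S,N}\to\bar\mu^S$ in probability, locally uniformly in time.
\item Suppose in addition that
\begin{equation}\label{eq:C}
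(x,a)\mapsto F_x(a)\ \text{ is }(\bar\mu_X\otimes\Leb)\text{-a.e.\ continuous}.\tag{C}
\end{equation}
Then
\begin{equation}\label{eq:conv}
(\bar\mu^{S,N},\bar\mu^{I,N},\bar\mu^{R,N})\longrightarrow(\bar\mu^S,\bar\mu^I,\bar\mu^R)
\end{equation}
in probability, locally uniformly in time, and hence in
\[
\DD(\RR_+,\cM(\XX))\times\DD(\RR_+,\cM(\XX\times\RR_+))\times\DD(\RR_+,\cM(\XX)).
\]
\end{enumerate}
\end{theo}

Condition \eqref{eq:C} cannot be dropped (Example~\ref{exa}). It can be relaxed to a condition that is necessary and sufficient for \eqref{eq:conv} (Proposition~\ref{prop:iff}).

\section{Properties of the limiting system of equations}\label{sec:limit}

\subsection{Existence and uniqueness}
Let $\YY=\XX\times(-\infty,\infty]$. A point $y=(x,\tau)$ of $\YY$ stands for a characteristic and an infection time. For $t\ge0$, put
\[
L_t(y)=\frac{\bar\lambda(x,t-\tau)}{F^c_x(-\tau)},\qquad G_t(y)=\frac{F^c_x(t-\tau)}{F^c_x(-\tau)},
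\]
with the value $0$ when the denominator vanishes. These are the mean infectivity at time $t$ and the probability of not having recovered by time $t$. The denominator equals $1$ when $\tau>0$. We have $0\le L_t\le\lambda^*G_t\le\lambda^*$, and $L_t=0$, $G_t=1$ on $\{\tau>t\}$.

We compare two infection times through
\[
D_t(\tau,\tau')=\one\{\tau\ne\tau'\text{ and }\tau\wedge\tau'\le t\}.
\]
When $D_t(\tau,\tau')=0$, the two times are equal or both exceed $t$. Therefore
\begin{equation}\label{eq:lip}
|L_t(x,\tau)-L_t(x,\tau')|\le\lambda^*D_t(\tau,\tau'),\qquad
|\lambda_j(t-\tau)-\lambda_j(t-\tau')|\le\lambda^*D_t(\tau,\tau').
\end{equation}
The following coupling inequality is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:coup}
Let $Q$ be a standard Poisson measure with respect to some filtration, and let $f,g\ge0$ be predictable processes with locally bounded paths. Then
\[
\EE\big[D_t(\theta(Q,f),\theta(Q,g))\big]\le\EE\int_0^t|f(s)-g(s)|\,\dd s .
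\]
\end{lem}

\begin{prop}\label{prop:EU}
The system \eqref{eq:S}--\eqref{eq:F} has exactly one solution, and $\fF\le K$.
\end{prop}

\begin{proof}
Let $f\ge0$ be measurable and bounded on each $[0,T]\times\XX$. Define a measure $\pi_f$ on $\YY$, of mass at most $1$, by
\begin{equation}\label{eq:pi}
\langle\pi_f,h\rangle=\int h(x,-a)\,\bar\mu_0^I(\dd x,\dd a)+\int\EE\big[h\big(x,\theta(Q,f(\cdot,x))\big)\big]\,\bar\mu_0^S(\dd x).
\end{equation}
With $f$ in place of $\fF$, equation \eqref{eq:S} is linear. It is solved by $\bar\mu_t^S(\dd x)=e^{-\int_0^tf(s,x)\dd s}\bar\mu_0^S(\dd x)$, and this solution is unique by Gronwall's lemma in total variation. The law of $\theta(Q,f(\cdot,x))$ gives
\begin{equation}\label{eq:dens}
\pi_f\big(\dd x\times(t,\infty]\big)=\bar\mu_t^S(\dd x),\qquad
\pi_f(\dd x,\dd s)=f(s,x)\,\bar\mu_s^S(\dd x)\,\dd s\quad\text{on }\XX\times(0,\infty).
\end{equation}
Hence the system reduces to the equation $f=\Phi f$, where, with $y'=(x',\tau')$,
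\begin{equation}\label{eq:Phi}
\Phi f(t,x)=\int_\YY\bar\omega(x,x')\,L_t(y')\,\pi_f(\dd y').
\end{equation}
The function $\Phi f$ takes its values in $[0,K]$. By \eqref{eq:lip} and Lemma~\ref{lem:coup},
\[
|\Phi f-\Phi g|(t,x)\le K\int_\XX\int_0^t|f-g|(s,x')\,\dd s\,\bar\mu_0^S(\dd x').
\]
So $\Phi$ is a contraction of ratio $1/2$ on the space of measurable $[0,K]$-valued functions, which is complete for the distance $\sup_{t,x}e^{-2Kt}|f-g|(t,x)$. It therefore has exactly one fixed point.
\end{proof}

\subsection{Regularity}
Write $\pi=\pi_\fF$. Its marginal on $\XX$ is at most $\bar\mu_X$. By Assumption~\ref{h4} and \eqref{eq:dens},
\begin{equation}\label{eq:ac}
\pi\ll\bar\mu_X\otimes\Leb\quad\text{on }\XX\times\RR .
\end{equation}
Call $x\in\XX$ \emph{regular} if $\bar\omega$ is continuous at $(x,x')$ for $\bar\mu_X$-a.e.\ $x'$. By Fubini's theorem, $\bar\mu_X$-a.e.\ $x$ is regular.

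\begin{lem}\label{lem:reg}
\begin{enumerate}[(a)]
\item For each $t\ge0$ and $\pi$-a.e.\ $y$, the function $L$ is jointly continuous at $(t,y)$. Under \eqref{eq:C}, so is $G$.
\item For the supremum norm, $t\mapsto\fF(t,\cdot)$ is continuous, and $x\mapsto\fF(\cdot,x)$ is continuous at each regular point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Near a point with $\tau=\infty$, both functions are constant. On $\{\tau<\infty\}$, the numerator $\bar\lambda$ is continuous at $(x,t-\tau)$ for $\pi$-a.e.\ $y$, by \eqref{eq:ac} and the invariance of $\Leb$ under $\tau\mapsto t-\tau$. Under \eqref{eq:C} the same applies to $F^c$. The denominator equals $1$ on $\{\tau>0\}$, and it is continuous and positive $\pi$-a.e.\ on $\{\tau<0\}$ by Assumption~\ref{h4}. The set $\{\tau=0\}$ is $\pi$-null.

(b) From $\fF=\Phi\fF$ we get
\[
|\fF(s,x)-\fF(t,x)|\le\omega^*\langle\pi,|L_s-L_t|\rangle,\qquad
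|\fF(t,z)-\fF(t,x)|\le\lambda^*\langle\bar\mu_X,|\bar\omega(z,\cdot)-\bar\omega(x,\cdot)|\rangle .
\]
Both claims follow by dominated convergence.
\end{proof}

This completes the proof of Theorem~\ref{thm}(i).

\subsection{The three compartments as images of one measure}
For a measure $\nu$ on $\YY\times[0,\infty]$, with coordinates $(x,\tau,\rho)$, define
\begin{gather*}
\langle\sS_t(\nu),\varphi\rangle=\int_{\{t<\tau\}}\varphi(x)\,\dd\nu,\qquad
\langle\sI_t(\nu),\psi\rangle=\int_{\{\tau\le t<\rho\}}\psi(x,t-\tau)\,\dd\nu,\\
\langle\sR_t(\nu),\varphi\rangle=\int_{\{\rho\le t\}}\varphi(x)\,\dd\nu .
\end{gather*}
With $\Pi^N=\frac1N\sum_{i\in J}\delta_{(X_i,\tau_i,\rho_i)}$, the definitions of Section~\ref{sec:model} read
\begin{equation}\label{eq:repN}
(\bar\mu_t^{S,N},\bar\mu_t^{I,N},\bar\mu_t^{R,N})=\big(\sS_t(\Pi^N),\ \sI_t(\Pi^N),\ \bar\mu_0^{R,N}+\sR_t(\Pi^N)\big).
\end{equation}
The function $t\mapsto G_t(y)$ is right-continuous and non-increasing, with values in $[0,1]$. So there is a measure $\Pi$ on $\YY\times[0,\infty]$ with first marginal $\pi$ and $\Pi(\dd y\times(t,\infty])=G_t(y)\,\pi(\dd y)$ for $t\ge0$. Splitting $\pi$ at $\tau=0$ and using \eqref{eq:dens}, we recognize \eqref{eq:I} and \eqref{eq:R} in
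\begin{equation}\label{eq:rep}
(\bar\mu_t^{S},\bar\mu_t^{I},\bar\mu_t^{R})=\big(\sS_t(\Pi),\ \sI_t(\Pi),\ \bar\mu_0^{R}+\sR_t(\Pi)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:atom}
\Pi(\tau=t)=\Pi(\rho=t)=0\qquad\text{for every }t\in\RR_+ .
\end{equation}
For $\tau$, this follows from \eqref{eq:ac}. For $\rho$ and $t=0$, it holds because $G_0=1$ $\pi$-a.e. For $t>0$ we have $\Pi(\rho=t)=\langle\pi,G_{t-}-G_t\rangle$. The integrand vanishes unless $t-\tau$ is one of the countably many jump points of $F^c_x$, so \eqref{eq:ac} applies again.

\section{Proof of the convergence in Theorem~\ref{thm}}\label{sec:proof}

We may assume that the initial data are deterministic. Indeed, realize all populations on one probability space. Every subsequence has a further subsequence along which, almost surely, the three initial measures converge and $\sigma_N\to0$. By dominated convergence, it suffices to prove the result along that subsequence under a regular version of $\PP_0^N$, which we denote by $\PP$. (Under such a version the identities for $\bar\lambda$ in Assumption~\ref{h1} hold for a.e.\ $t$. This is enough, since they are used only under a time integral.)

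All passages to the limit use the following form of the continuous mapping theorem \cite[Theorem~4.27]{Ka}, whose proof is recalled in Appendix~\ref{app}.

\begin{lem}\label{lem:cmt}
Let $\nu_N\Rightarrow\nu$ be measures of mass at most $1$ on a Polish space, and let $h_N,h$ be uniformly bounded measurable functions. Suppose that for $\nu$-a.e.\ $z$, we have $h_N(z_N)\to h(z)$ whenever $z_N\to z$. Then $\langle\nu_N,h_N\rangle\to\langle\nu,h\rangle$.
\end{lem}

\subsection{The model with independent individuals}
Put $\wt\tau_i=\theta(Q_i,\fF(\cdot,X_i))$ for $i\in\cS_0$, and $\wt\tau_j=\tau_j$ for $j\in\cI_0$. Let
\[
\wt\rho_i=\wt\tau_i+\eta_i,\qquad
\wt\Pi^N=\frac1N\sum_{i\in J}\delta_{(X_i,\wt\tau_i,\wt\rho_i)},\qquad
\pi^N=\frac1N\sum_{i\in J}\mathrm{Law}(X_i,\wt\tau_i).
\]
Thus $\pi^N$ is given by \eqref{eq:pi} with $f=\fF$ and with $\bar\mu_0^{I,N},\bar\mu_0^{S,N}$ as initial measures. Since $\wt\tau_i$ is independent of $\lambda_i$, Assumption~\ref{h1} gives, for every $i\in J$,
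\begin{equation}\label{eq:cond}
\EE[\lambda_i(t-\wt\tau_i)\mid\wt\tau_i]=L_t(X_i,\wt\tau_i),\qquad
\PP(\wt\rho_i>t\mid\wt\tau_i)=G_t(X_i,\wt\tau_i).
\end{equation}
We also define
\[
m^N(t,x)=\int_\YY\bar\omega^N(x,x')L_t(y')\,\pi^N(\dd y'),\qquad
r_N(t)=\big\langle\bar\mu_0^{S,N},|m^N(t,\cdot)-\fF(t,\cdot)|\big\rangle\le K .
\]

\begin{lem}\label{lem:bias}
We have $\pi^N\Rightarrow\pi$, and $r_N(t)\to0$ for every $t\ge0$.
\end{lem}

\begin{proof}
Let $x$ be regular and $x_N\to x$. By Lemmas~\ref{lem:reg}(b) and~\ref{lem:coup}, $\theta(Q,\fF(\cdot,x_N))$ converges to $\theta(Q,\fF(\cdot,x))$ in probability in $(0,\infty]$. So for $h\in C_b(\YY)$, the second integrand in \eqref{eq:pi}, with $f=\fF$, is continuous at every regular point. The first integrand is continuous everywhere. Lemma~\ref{lem:cmt} gives $\pi^N\Rightarrow\pi$.

Again let $x$ be regular and $x_N\to x$. Apply Lemma~\ref{lem:cmt} to $\pi^N$ and $h_N(y')=\bar\omega^N(x_N,x')L_t(y')$. Its hypothesis holds by the uniform convergence of $\bar\omega^N$, the regularity of $x$ and Lemma~\ref{lem:reg}(a). We get $m^N(t,x_N)\to\Phi\fF(t,x)=\fF(t,x)$. Since $\fF(t,x_N)\to\fF(t,x)$ as well, Lemma~\ref{lem:cmt} now applies to $\bar\mu_0^{S,N}$ with $h_N=|m^N(t,\cdot)-\fF(t,\cdot)|$ and $h=0$.
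\end{proof}

\subsection{Comparison with the epidemic}
Let $\Delta_N(t)=\frac1N\sum_{i\in\cS_0}\EE[D_t(\tau_i,\wt\tau_i)]$.

\begin{prop}\label{prop:comp}
For every $t\ge0$,
\[
\Delta_N(t)\le e^{Kt}\int_0^t\Big(2\lambda^*\sigma_N+\frac KN+r_N(s)\Big)\dd s\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Use the filtration generated by all the weights, all the $\lambda_j$, and the restrictions of the $Q_j$ to $[0,t]\times\RR_+$. Since $\fF_i(s-)=\fF_i(s)$ for a.e.\ $s$, Lemma~\ref{lem:coup} gives
\begin{equation}\label{eq:start}
\Delta_N(t)\le\int_0^t\frac1N\sum_{i\in\cS_0}\EE\big|\fF_i(s)-\fF(s,X_i)\big|\,\dd s .
\end{equation}
Fix $s$, let $Z_i=\sum_{j\in J}\omega_{ij}\lambda_j(s-\wt\tau_j)$, and write
\[
\fF_i(s)-\fF(s,X_i)=\big(\fF_i(s)-Z_i\big)+\big(Z_i-\EE Z_i\big)+\big(\EE Z_i-\fF(s,X_i)\big).
\]
Let also $W_j=\sum_{i\in\cS_0}\omega_{ij}$. Each $W_j$ and each $Z_i$ is a sum of independent terms, so the Cauchy--Schwarz inequality and \eqref{eq:mom} give
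\begin{equation}\label{eq:var}
\frac1N\sum_{j\in\cS_0}\EE|W_j-\EE W_j|\le\sigma_N,\qquad
\frac1N\sum_{i\in\cS_0}\EE|Z_i-\EE Z_i|\le\lambda^*\sigma_N .
\end{equation}
The second inequality bounds the middle term. For the first term, use \eqref{eq:lip}, then $\EE W_j\le\omega^*$ and $D_s\le1$:
\[
\sum_{i\in\cS_0}|\fF_i(s)-Z_i|\le\lambda^*\sum_{j\in\cS_0}W_jD_s(\tau_j,\wt\tau_j)
\le\sum_{j\in\cS_0}\Big(KD_s(\tau_j,\wt\tau_j)+\lambda^*|W_j-\EE W_j|\Big).
\]
By \eqref{eq:var}, this term contributes at most $K\Delta_N(s)+\lambda^*\sigma_N$ to the integrand in \eqref{eq:start}. For the last term, independence, \eqref{eq:mom} and \eqref{eq:cond} give
\[
\EE Z_i=\frac1N\sum_{j\in J\setminus\{i\}}\bar\omega^N(X_i,X_j)\,\EE[L_s(X_j,\wt\tau_j)],
\]
which is within $K/N$ of $m^N(s,X_i)$. So the last term contributes at most $K/N+r_N(s)$.

Gronwall's lemma now yields the stated bound. It tends to $0$ by Lemma~\ref{lem:bias} and dominated convergence.
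\end{proof}

\subsection{Convergence of the three compartments}
We prove Theorem~\ref{thm}(iii) in three steps.

\emph{Step 1: $\wt\Pi^N\Rightarrow\Pi$ in probability.}
Under \eqref{eq:C}, Lemmas~\ref{lem:reg}(a), \ref{lem:cmt} and~\ref{lem:bias} give
\begin{equation}\label{eq:key}
\langle\pi^N,hG_t\rangle\longrightarrow\langle\pi,hG_t\rangle\qquad\text{for all }h\in C_b(\YY)\text{ and all rational }t\ge0 .
\end{equation}
By \eqref{eq:cond}, this says that $\EE\langle\wt\Pi^N,h\otimes g\rangle\to\langle\Pi,h\otimes g\rangle$ for $g=\one_{(t,\infty]}$. The same holds for $g=1$, because $\pi^N\Rightarrow\pi$. Linear combinations of these functions $g$ approximate every continuous function on $[0,\infty]$ uniformly. By (W2), the mean of $\wt\Pi^N$ therefore converges weakly to $\Pi$. The triples $(X_i,\wt\tau_i,\wt\rho_i)$ are independent, so $\langle\wt\Pi^N,H\rangle$ has variance at most $\|H\|_\infty^2/N$ for every bounded continuous $H$. The claim follows from (W1).

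\smallskip
\emph{Step 2: the trajectories depend continuously on the measure.}
Let $\nu_N\Rightarrow\Pi$ be measures of mass at most $1$, and let $t_N\to t$ in $\RR_+$. Apply Lemma~\ref{lem:cmt} to
\[
h_N(x,\tau,\rho)=\psi(x,t_N-\tau)\one_{\{\tau\le t_N<\rho\}},\qquad\psi\in C_b(\XX\times\RR_+).
\]
Its hypothesis holds outside $\{\tau=t\}\cup\{\rho=t\}$, which is $\Pi$-null by \eqref{eq:atom}. Hence $\sI_{t_N}(\nu_N)\Rightarrow\sI_t(\Pi)$. The choice $\nu_N=\Pi$ shows that $t\mapsto\sI_t(\Pi)$ is continuous. It follows that, for every $T$,
\[
\sup_{t\le T}\dBL\big(\sI_t(\nu_N),\sI_t(\Pi)\big)\longrightarrow0 .
\]
Otherwise we could find times $t_N\to t$, along a subsequence, at which $\sI_{t_N}(\nu_N)$ and $\sI_{t_N}(\Pi)$ stay apart, although both converge to $\sI_t(\Pi)$. The same argument applies to $\sS$ and $\sR$. By Step~1, these three suprema tend to $0$ in probability when $\nu_N=\wt\Pi^N$.

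\smallskip
\emph{Step 3: return to the epidemic.}
An individual with $D_T(\tau_i,\wt\tau_i)=0$ has the same state in both models throughout $[0,T]$. Therefore
\[
\EE\Big[\sup_{t\le T}\dBL\big(\sI_t(\Pi^N),\sI_t(\wt\Pi^N)\big)\Big]\le2\Delta_N(T),
\]
and likewise for $\sS$ and $\sR$. The right-hand side tends to $0$ by Proposition~\ref{prop:comp}. Together with \eqref{eq:repN}, \eqref{eq:rep} and $\bar\mu_0^{R,N}\Rightarrow\bar\mu_0^R$, this proves (iii).

\smallskip
For (ii), note that $\sS_t(\nu)$ depends only on the marginal of $\nu$ on $\YY$. We may thus delete the coordinate $\rho$ in the three steps. Step~1 then needs only $\pi^N\Rightarrow\pi$, and \eqref{eq:C} is not used. \qed

\section{Concluding remarks}\label{sec:conc}

Condition \eqref{eq:C} was used only to obtain \eqref{eq:key}. In the proofs of \cite[Propositions~5.15 and~5.16]{PPV}, the corresponding limits are deduced from the weak convergence of the initial measures alone. The next example shows that this is not enough.

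\begin{exa}\label{exa}
Take $\XX=[0,1]$ and $\kappa^N=\gamma^N=0$. Let every individual be initially infected, with $A_j=j/N$. Let $X_j=0$ for all $j$ when $N$ is even, and $X_j=1/N$ for all $j$ when $N$ is odd. The infectivity is deterministic: $\lambda_j=\bar\lambda(X_j,\cdot)$, where
\[
\bar\lambda(x,a)=\one_{[0,2)}(a)+x\,\one_{[2,4)}(a).
\]
Then $F_0^c=\one_{[0,2)}$, and $F_x^c=\one_{[0,4)}$ for $x>0$. The initial measures converge, with $\bar\mu_0^I=\delta_0\otimes\Leb|_{[0,1]}$ and $\bar\mu_X=\delta_0$. The function $\bar\lambda$ is continuous off the lines $a=2$ and $a=4$, and $F^c=1$ on $[0,1]\times[0,2)$.

So Assumptions~\ref{h1}--\ref{h4} hold, as do Assumptions 1--8 of \cite{PPV}. Yet for every $t\in[2,3)$, the mass of $\bar\mu_t^{I,N}$ is $0$ for even $N$ and $1$ for odd $N$. The sequence $\bar\mu^{I,N}$ has no limit in the Skorokhod space.
\end{exa}

In fact \eqref{eq:key} is exactly what is missing. We return to random initial data, so that $\pi^N$ is an $\cF_0^N$-measurable random measure.

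\begin{prop}\label{prop:iff}
Under Assumptions~\ref{h1}--\ref{h4}, the convergence \eqref{eq:conv} holds in probability in the Skorokhod topology if and only if each limit in \eqref{eq:key} holds in probability.
\end{prop}

\begin{proof}
Suppose that the limits in \eqref{eq:key} hold in probability. Apply (W1) to the measures $G_t(y)\pi^N(\dd y)$. By a diagonal argument, the subsequence chosen at the start of Section~\ref{sec:proof} can be taken so that \eqref{eq:key} holds almost surely, for all $h$ and all rational $t$ at once. The proof then applies unchanged.

Conversely, suppose that \eqref{eq:conv} holds. Fix $t\ge0$ and $h\in C_b(\YY)$, and put $\psi(x,a)=h(x,t-a)$. The limit in \eqref{eq:conv} is continuous in time by Step~2, so $\langle\bar\mu_t^{I,N},\psi\rangle\to\langle\bar\mu_t^I,\psi\rangle$ in probability. By Proposition~\ref{prop:comp}, $\langle\sI_t(\wt\Pi^N),\psi\rangle$ has the same limit. These variables are bounded, so their conditional expectations given $\cF_0^N$ also converge. By \eqref{eq:cond}, this means that
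\[
\langle\pi^N,hG_t\one_{\{\tau\le t\}}\rangle\longrightarrow\langle\pi,hG_t\one_{\{\tau\le t\}}\rangle\quad\text{in probability.}
\]
On $\{\tau>t\}$ we have $G_t=1$, so the remaining part converges by Lemma~\ref{lem:bias} and \eqref{eq:atom}.
\end{proof}

\appendix
\section{Technical supporting results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:coup}]
Suppose that $D_t(\theta(Q,f),\theta(Q,g))=1$. Then the smaller of the two times is the time coordinate of an atom $(s,u)$ of $Q$ with $s\le t$ and $f(s)\wedge g(s)<u\le f(s)\vee g(s)$. By the compensation formula, the expected number of such atoms is $\EE\int_0^t|f(s)-g(s)|\,\dd s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cmt}]
Add an isolated point that carries the missing mass and at which all the functions vanish. The measures are then probability measures. By Skorokhod's representation theorem \cite[Theorem~4.30]{Ka}, there are random variables $\xi_N$ and $\xi$, with laws $\nu_N$ and $\nu$, such that $\xi_N\to\xi$ almost surely. Then $h_N(\xi_N)\to h(\xi)$ almost surely, and dominated convergence finishes the proof.
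\end{proof}

\end{document}
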